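\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\tick}{\heartsuit}
\newcommand{\bbot}{\mathord{\perp\!\!\!\perp}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\ed}[1]{\mathrel{\rhd_{#1}}}
\newcommand{\ag}[2]{\langle #1,#2\rangle}
\newcommand{\ch}{\mathrm{ch}}

\title{Full abstraction for fair testing in CCS, without playgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirschowitz and Pous interpret CCS processes as innocent strategies, which are presheaves on the views of a multi-player game. Hirschowitz showed that this interpretation preserves and reflects fair testing equivalence. We give a short proof of his theorem, starting from the definitions.

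The proof reads strategies back as CCS processes, in such a way that the interpretation of $P$ is read back as $P$ itself. A single weak bisimulation then gives both directions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{center}
\begin{tabular}{c|c}
Games & Forests\\ \hline
player & vertex\\
view & branch\\
strategy & labelled forest\\
way of accepting a play & morphism of forests
\end{tabular}
\end{center}
\medskip

We revisit the game semantics of CCS introduced by Hirschowitz and Pous~\cite{HP}. In their model, plays are finite presheaves, a strategy is a presheaf on special plays called views, and its global behaviour is a right Kan extension. Fair testing~\cite{BRV,NC,RV} can be phrased in these terms, and Hirschowitz~\cite{H13,H14} proved that the resulting equivalence agrees with the usual one on translated processes. His proof occupies four sections of an eighty-page paper. We show that the dictionary above and one bisimulation are enough.

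\subsection{Overview of the approach}

\subsubsection*{States are morphisms of forests}
The players of a play form a forest, and the views of the play are its branches. A strategy is also a forest; that of a process is its syntax tree. The Kan extension therefore has a plain description: a way of accepting a play is a morphism from the first forest to the second. Such morphisms, called \emph{states}, can be extended one move at a time. This gives a transition system with four rules.

\subsubsection*{Reading strategies back}
The model has more tests than CCS. For instance, a strategy may offer a choice between an input and a fork, whereas sums in CCS are guarded and there is no silent prefix. We read such a choice back as $a.A+\kappa.(B\mid C)$, and run it next to one \emph{clock} $\bar\kappa.\bar\kappa.\cdots$ shared by all players. When a fork or a channel creation is a player's only option, we read it back as a bare parallel composition or restriction. Reading back then undoes the translation.

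\subsubsection*{One bisimulation}
Every state is weakly bisimilar to its read-back. Applied to the translation of $P$ facing an arbitrary semantic test, this turns the test into CCS tests and leaves $P$ untouched. So the adequacy of the translation and the definability of tests come from the same statement.

\subsection{Main result}
We prove that two processes $P$ and $Q$ over the same channels are fair testing equivalent iff their translations $\tr P$ and $\tr Q$ are (Theorem~\ref{thm:main}). This is the main theorem of~\cite[Section~6.5]{H14}, in the same generality. Processes may be infinite, may have unguarded infinite branches and may contain ticks, and semantic tests are arbitrary strategies on arbitrary positions. Our proof also gives the result for the testing preorders.

\subsection{Plan and overview}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:model} recalls the model. We take only definitions from earlier papers on the model. The proof is in Sections~\ref{sec:forests} and~\ref{sec:readback}: the first computes the states of a strategy, and the second reads them back.

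\subsection{Related work}
The only earlier proof that we know of is that of~\cite{H14}, announced in~\cite{H13}. It introduces \emph{playgrounds}, which are pseudo double categories subject to ten axioms, derives two transition systems from any playground, and verifies the axioms for CCS. It then compares these systems with CCS through graphs with complementarity and an expansion relation, and deals with the extra semantic tests by failure trees in the style of~\cite{RV}. We need none of these steps. Proposition~\ref{prop:pole} below is the counterpart of a lemma of~\cite[Section~6.2]{H14}.

Eberhart, Hirschowitz and Seiller~\cite{EHS} treat the $\pi$-calculus, again using playgrounds, and prove that every strategy is equivalent to the translation of a process. We owe the idea of reading strategies back to that definability result. Their calculus has a silent prefix and allows channel creation as a guard. Here the clock replaces these features, and the read-back is arranged to be a left inverse of the translation. The construction of the pseudo double categories underlying playgrounds is studied in general in~\cite{EH19}.

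The description of strategies as trees goes back to~\cite{HP}, and Lemma~\ref{lem:states} is in the spirit of the presentation of game semantics as a singular functor~\cite{EH17}. Simulating a silent prefix by a private synchronisation is a standard device of CCS~\cite{Milner}. The unfolding steps of Section~\ref{sec:readback} are the heating steps of the chemical abstract machine~\cite{BB}.

\section{Prerequisites and preliminaries}\label{sec:prelim}

\subsection{Sets, categories, presheaves}
We identify $n$ with $\{1,\dots,n\}$ and an object of a category with the presheaf that it represents. The action of a morphism $f$ on an element $x$ of a presheaf is written $x\cdot f$. By the Yoneda lemma, we regard $x\in U(M)$ as a map $M\to U$. Pushouts of presheaves are computed pointwise.

\subsection{Transition systems}
Only two labels are \emph{observed}: the silent label $\tau$ and the tick $\tick$. The letter $\ell$ ranges over these two, and $\Rightarrow$ is the reflexive and transitive closure of $\xto\tau$. \emph{All bisimulations in this paper concern observed labels only.} We write $\simeq$ for strong bisimilarity and $\approx$ for weak bisimilarity. In the weak case, $\xto\tau$ is matched by $\Rightarrow$, and $\xto\tick$ by $\Rightarrow\xto\tick\Rightarrow$.

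\begin{defi}
In any transition system, write $p\in\bot$ when every $p'$ with $p\Rightarrow p'$ admits a sequence $p'\Rightarrow\xto\tick p''$.
\end{defi}

\begin{lem}\label{lem:inv}
If $p\approx q$ and $p\in\bot$, then $q\in\bot$.
\end{lem}
\begin{proof}
If $q\Rightarrow q'$, then $p\Rightarrow p'\approx q'$ for some $p'$. Now $p'$ can reach a tick, hence so can $q'$.
\end{proof}

\subsection{CCS}
Processes are the possibly infinite terms generated by
\[
P ::= P\mid P \quad\Big|\quad \nu a.P \quad\Big|\quad \textstyle\sum_{i\in m}\alpha_i.P_i \qquad (m\in\mathbb N),
\]
where each prefix $\alpha_i$ is $a$, $\bar a$ or $\tick$. They have finitely many free channels and are taken up to renaming of bound ones. A process is \emph{over $n$} when its free channels lie in $\{1,\dots,n\}$; its outermost bound channels may then be named $n+1$, and so on, which is the presentation of~\cite{H14}. Transitions are defined inductively by
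\begin{gather*}
\frac{}{\sum_i\alpha_i.P_i\xto{\alpha_j}P_j}
\qquad
\frac{P\xto\alpha P'}{\nu a.P\xto\alpha\nu a.P'}\ (\alpha\neq a,\bar a)
\\[1ex]
\frac{P\xto\alpha P'}{P\mid Q\xto\alpha P'\mid Q}
\qquad
\frac{P\xto{a}P'\quad Q\xto{\bar a}Q'}{P\mid Q\xto\tau P'\mid Q'}
\end{gather*}
and the mirror images of the last two rules. We omit the idle transitions of~\cite{H14}, which do not affect $\Rightarrow$.

\begin{defi}
Let $P$ and $O$ be processes over $n$. Then $P$ \emph{passes} the test $O$ when $(P\mid O)\in\bot$. We write $P\sim_{f,s}Q$ when $P$ and $Q$ pass the same tests.
\end{defi}

Consider a parallel composition of finitely many given \emph{factors}, in any order and bracketing. By the rules, an $\ell$-transition of it amounts either to an $\ell$-transition of one factor or, for $\ell=\tau$, to transitions of two factors labelled $a$ and $\bar a$. The other factors do not change. We call these one or two factors the \emph{participants}. The \emph{weight} of the transition is the total number of rule instances in the derivations of the participants' transitions.

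\begin{lem}\label{lem:struct}\leavevmode
\begin{enumerate}
\item Reordering or rebracketing the factors of a process, or reordering summands anywhere in it, gives a strongly bisimilar process.
\item If $a$ is not free in $O$, then $(\nu a.P)\mid O\simeq P\mid O$.
\item If $a$ is not free in $O$ and $K=\bar a.K$, then $K\mid O\simeq O$.
\end{enumerate}
\end{lem}
\begin{proof}
In each case the pairs of the stated form are a strong bisimulation. For factors this follows from the description above, and for summands by induction on derivations. For (2) and (3), a transition of the left factor labelled $a$ or $\bar a$ is not observed and cannot synchronise with $O$.
\end{proof}

\section{Summary of previous work}\label{sec:model}

This section recalls the definitions of~\cite[Section~3]{H14}.

\subsection{Diagrams}
The \emph{basic} objects of arity $n$ are
\[
B_n=\{\pi^l_n,\pi^r_n,\nu_n,\tick_n\}\cup\{\iota_{n,i},o_{n,i}\mid i\in n\}.
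\]
For $b\in B_n$, put $n_b=n+1$ if $b=\nu_n$, and $n_b=n$ otherwise. The category $\C$ has objects $\star$, $[n]$, the basic objects, $\pi_n$, and $\tau_{n,i,m,j}$, for $n,m\in\mathbb N$, $i\in n$ and $j\in m$. It is generated by the arrows
\[
\star\xto{s_i}[n],\qquad [n]\xto{t}b\xleftarrow{s}[n_b],\qquad
\pi^l_n\xto{l}\pi_n\xleftarrow{r}\pi^r_n,\qquad
\iota_{n,i}\xto{\rho}\tau_{n,i,m,j}\xleftarrow{\epsilon}o_{m,j},
\]
where $b\in B_n$, subject to $ts_i=ss_i$ for $i\in n$, to $lt=rt$, and to $\rho ts_i=\epsilon ts_j$ in $\tau_{n,i,m,j}$.

Let $U$ be a presheaf on $\C$ with finitely many elements. Its elements over $\star$ are \emph{channels}. Its elements $y$ over $[n]$ are \emph{players} of arity $n$, with channel list $\ch(y)=(y\cdot s_1,\dots,y\cdot s_n)$. A \emph{position} is such a presheaf that has only channels and players.

We attach to $U$ a labelled graph $G(U)$. Its vertices are the players, and each element $e\in U(b)$ with $b$ basic is an edge from $e\cdot t$ to $e\cdot s$ labelled $b$. We write $y\ed b y'$ for such an edge, and often drop the arity from labels.

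\subsection{From diagrams to moves and plays}
Each object $M$ of $\C$ other than $\star$ and the $[n]$ determines a \emph{seed} $Y_M\hookrightarrow M\hookleftarrow X_M$. The initial position $X_M$ consists of the players of $M$ of the form $t$, $lt$, $\rho t$ or $\epsilon t$, with their channels. The final position $Y_M$ consists of the other players and all channels. A \emph{move} is obtained by pushing the seed out along a map from the channels of $X_M$ to a position.\footnote{This map is arbitrary, as in~\cite[Section~2.1]{H13} and~\cite[Section~7.2]{H14}. The word `injective' in~\cite[Section~3.2]{H14} is a slip: it would prevent two players with two channels in common from ever synchronising.} A \emph{play} is, up to isomorphism, a possibly empty composite of moves, cospans being composed by pushout.

In a move from a position $X'$, the induced map $X_M\to X'$ is injective on players, and every map injective on players arises in this way. Pasting pushouts, a play on $X$ is therefore the last term $U$ of a chain
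\[
X=U_0\subset U_1\subset\dots\subset U_k=U
\]
built as follows. All players of $U_0$ are \emph{final}. Each $U_{h+1}$ is the pushout of some $X_M\subset M$ along a map $X_M\to U_h$ that sends the players of $X_M$ to distinct final players. These players are \emph{consumed} and cease to be final. The new elements, one for each element of $M\setminus X_M$, are \emph{created}, and the new players are final. The effect on the graph is read off from $M$:
\begin{equation}\label{eq:moves}
\begin{array}{l|l|l}
M & \text{players consumed} & \text{new edges, to new players}\\ \hline
b\text{ basic} & y & y\ed b y'\\
\pi_n & y & y\ed{\pi^l}y',\quad y\ed{\pi^r}y''\\
\tau_{n,i,m,j} & y\neq z\text{ with }y\cdot s_i=z\cdot s_j & y\ed{\iota_i}y',\quad z\ed{o_j}z'.
\end{array}
\end{equation}
A new player has the same channel list as its parent, except that a $\nu$ move creates one channel and appends it to the list.

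A morphism of plays $(X\subseteq U)\to(X'\subseteq U')$ is an injective map $U\to U'$ sending $X$ into $X'$. The category $\E(X)$ consists of the plays on $X$ and the morphisms that are the identity on $X$.

\subsection{Behaviours and strategies}
A \emph{word} from $n$ is a sequence $w=b_1\cdots b_k$ of basic objects in which $b_1\in B_n$, and $b_{h+1}\in B_{m_{b_h}}$ whenever $b_h\in B_m$. Composing the corresponding seeds gives a play $V_w$ on $[n]$. The plays isomorphic to some $V_w$ are the \emph{views}. A \emph{view on $X$} is a view $[n]\subseteq V$ together with an injective map $x\colon[n]\to X$. These form a category $\V_X$, whose arrows are the morphisms of plays commuting with the maps to $X$.

\begin{defi}
A \emph{strategy} on $X$ is a presheaf $S$ on $\V_X$ with values in finite ordinals and monotone maps. Its \emph{behaviour} $\overline S$ is the presheaf of finite sets on $\E(X)$ obtained by right Kan extension, that is~\cite[X.3]{ML},
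\begin{equation}\label{eq:kan}
\overline S(U)=\lim_{(V,x,g)}S(V,x).
\end{equation}
The limit is over the category of views $(V,x)$ on $X$ equipped with an injective map $g\colon V\to U$ extending $x$. A morphism $f\colon U\to U'$ acts by $(\sigma\cdot f)_g=\sigma_{fg}$.
\end{defi}

The \emph{syntax tree} of a process over $n$ has the occurrences of its subterms as nodes. At a subterm over $m$, its edges are
\[
P_1\mid P_2\ed{\pi^l_m}P_1,\qquad P_1\mid P_2\ed{\pi^r_m}P_2,\qquad \nu a.P\ed{\nu_m}P,\qquad \textstyle\sum_i\alpha_i.P_i\ed{b_j}P_j,
\]
where $a=m+1$ in the third case, and $b_j$ is $\iota_{m,c}$, $o_{m,c}$ or $\tick_m$ according as $\alpha_j$ is $c$, $\bar c$ or $\tick$. We check in Section~\ref{sec:views} that $\V_{[n]}$ is equivalent to the set of words from $n$ under the prefix order. The \emph{translation} $\tr P$ of a process over $n$ is the strategy on $[n]$ that sends the empty word to a singleton and satisfies
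\[
\tr P(bw)=\sum_{P\ed b P'}\tr{P'}(w).
\]
In other words, $\tr P(w)$ is the set of paths labelled $w$ from the root of the syntax tree, ordered lexicographically, and restriction to a prefix truncates paths.

\subsection{Semantic fair testing}
A play is \emph{closed-world} when it is built from the seeds $\nu_n$, $\tick_n$, $\pi_n$ and $\tau_{n,i,m,j}$. It is \emph{successful} when it contains a tick move.

\begin{defi}\label{def:bbot}
For a strategy $S$ on $X$, write $\overline S\in\bbot$ when the following holds. For every unsuccessful closed-world play $U$ on $X$ and every $\sigma\in\overline S(U)$, there are a successful closed-world play $U'$, a morphism $f\colon U\to U'$ in $\E(X)$, and $\sigma'\in\overline S(U')$ with $\sigma'\cdot f=\sigma$.
\end{defi}

Let $I\subseteq[n]$ consist of the $n$ channels. A \emph{semantic test} $(k,T)$ is an injective map $k\colon I\to Y$ to a position, together with a strategy $T$ on $Y$. Let $Z=[n]+_IY$. Each view on $Z$ is a view on exactly one of $[n]$ and $Y$, so a strategy $S$ on $[n]$ combines with $T$ into a strategy $[S,T]$ on $Z$.

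\begin{defi}
The strategy $S$ \emph{passes} $(k,T)$ when $\overline{[S,T]}\in\bbot$. We write $S\sim_fS'$ when $S$ and $S'$ pass the same semantic tests.
\end{defi}

\section{Strategies as forests}\label{sec:forests}

\subsection{Views}\label{sec:views}
Let $U$ be a play on $X$. By~\eqref{eq:moves} and induction, $G(U)$ is a forest, whose roots are the players of $X$ and whose leaves are the final players. So each player $y$ determines a root $x_y$, and the word $w_y$ read along the path from $x_y$ to $y$.

Call a player \emph{regular} when its channels are pairwise distinct, that is, when it is injective as a map from $[n]$. Children of regular players are regular.

\begin{lem}\label{lem:views}
Let $x$ be a regular player of $X$. The injective maps $V_w\to U$ extending $x$ correspond bijectively to the players $y$ of $U$ with $x_y=x$ and $w_y=w$.
\end{lem}
\begin{proof}
The presheaf $V_w$ is made of the representables $b_1,\dots,b_k$ glued end to end. By Yoneda, a map $V_w\to U$ extending $x$ is thus a path labelled $w$ from $x$ in $G(U)$. In a forest, such a path is determined by its endpoint $y$.

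Every such map is injective. Indeed, the elements of $V_w$ are the vertices and edges of one path, together with the channels of its last player. A path in a forest repeats no vertex or edge, and $y$ is regular.
\end{proof}

The only arrows $[n]\to[n']$ in $\C$ are identities, so a morphism of views on $X$ does not change the player $x$. Apply the lemma with a view in place of $U$. It shows that $\V_X$ is equivalent to the poset of pairs $(x,w)$, with $x$ a regular player of $X$ and $w$ a word from its arity, where $(x,w)\le(x',w')$ iff $x=x'$ and $w$ is a prefix of $w'$.

\subsection{States}
Let $S$ be a strategy on $X$. We write $S(x,w)$ for its value at $(x,w)$. An irregular player $x$ carries no view, and for such a player we let each $S(x,w)$ be a singleton.

\begin{defi}
The forest $F(S)$ has as nodes the triples $(x,w,\xi)$ with $x$ a player of $X$ and $\xi\in S(x,w)$. It has an edge $(x,w,\xi)\ed b(x,wb,\xi')$ whenever $\xi'$ restricts to $\xi$. The nodes $(x,w,\xi)$ with $w$ empty are the \emph{roots over $x$}. The \emph{arity} of $(x,w,\xi)$ is that of the last player of $V_w$.
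\end{defi}

Each node has finitely many children, since $B_n$ and the sets $S(x,wb)$ are finite. By definition, $F(\tr P)$ is the syntax tree of $P$, and $F([S,T])$ is the disjoint union of $F(S)$ and $F(T)$.

\begin{lem}\label{lem:states}
The elements of $\overline S(U)$ are the label-preserving graph morphisms $G(U)\to F(S)$ that send each player $x$ of $X$ to a root over $x$. Morphisms of $\E(X)$ act on them by precomposition.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:views}, the category indexing the limit~\eqref{eq:kan} is equivalent to the set of players $y$ of $U$ with $x_y$ regular, ordered by ancestry. An element of the limit is therefore a choice of $\sigma_y\in S(x_y,w_y)$ for these $y$, such that $\sigma_{y'}$ restricts to $\sigma_y$ along each edge $y\ed b y'$. The choice extends uniquely to the players with irregular root. Such a family is exactly a morphism $y\mapsto(x_y,w_y,\sigma_y)$ of the stated kind. The last claim holds because a morphism $f$ sends the path ending at $y$ to the path ending at $f(y)$.
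\end{proof}

\subsection{The transition system of states}

\begin{defi}
A \emph{state} of $S$ is a pair $q=(U,\sigma)$, where $U$ is a closed-world play on $X$ and $\sigma\in\overline S(U)$. It is \emph{initial} when $U=X$. There is a transition $(U,\sigma)\xto\ell(U',\sigma')$ when $U'$ is $U$ followed by one closed-world move and $\sigma'$ extends $\sigma$. Its label is $\tick$ for a tick move and $\tau$ otherwise.
\end{defi}

An initial state is just a choice of a root over each player of $X$. To describe the transitions of $(U,\sigma)$, represent each final player $y$ by the pair $\ag{\sigma(y)}{\ch(y)}$. By~\eqref{eq:moves} and Lemma~\ref{lem:states}, a transition replaces one final player, or two distinct ones, according to one of the following rules, and every instance of a rule gives a transition:
\begin{equation}\label{eq:rules}
\begin{array}{rcll}
\ag u{\vec c}&\xto\tick&\ag{u'}{\vec c}
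 &\text{if }u\ed\tick u';\\[.5ex]
\ag u{\vec c},\ag v{\vec d}&\xto\tau&\ag{u'}{\vec c},\ag{v'}{\vec d}
 &\text{if }u\ed{\iota_i}u',\ v\ed{o_j}v',\ c_i=d_j;\\[.5ex]
\ag u{\vec c}&\xto\tau&\ag{u'}{\vec c},\ag{u''}{\vec c}
 &\text{if }u\ed{\pi^l}u',\ u\ed{\pi^r}u'';\\[.5ex]
\ag u{\vec c}&\xto\tau&\ag{u'}{\vec c\,a}
 &\text{if }u\ed\nu u',\text{ with }a\text{ a new channel.}
\end{array}
\end{equation}

Definition~\ref{def:bbot} extends plays along arbitrary injective maps, rather than move by move. The next lemma shows that this makes no difference.

\begin{lem}\label{lem:prefix}
Let $U\subsetneq U'$ be closed-world plays on $X$. Then $U$ can be followed by one closed-world move to give a play $U''\subseteq U'$.
\end{lem}
\begin{proof}
Call \emph{cells} the elements over the objects $\nu_n$, $\tick_n$, $\pi_n$ and $\tau_{n,i,m,j}$. Each closed-world move creates exactly one cell $\mu\colon M\to U$. That move consumes the players of $\mu(X_M)$ and creates the elements of $\mu(M\setminus X_M)$. These two sets depend only on $\mu$, so a cell of $U$ consumes and creates the same things in $U$ as in $U'$. Moreover, in either play, each element outside $X$ is created by exactly one cell, and each non-final player is consumed by exactly one cell.

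Since $U\neq U'$, some cell of $U'$ is not in $U$. Let $\mu\colon M\to U'$ be the first such cell in a chain building $U'$. Then:
\begin{itemize}
\item The elements of $\mu(X_M)$ lie in $X$ or are created by earlier cells, so they lie in $U$.
\item The players consumed by $\mu$ are consumed by no other cell of $U'$, hence by no cell of $U$. So they are final in $U$.
\item The elements created by $\mu$ lie outside $X$ and are created by no other cell of $U'$, hence by no cell of $U$. So they lie outside $U$.
\end{itemize}
As $\mu$ comes from a move, it is injective on players and on $M\setminus X_M$. Hence $U''=U\cup\mu(M)$ is the pushout of $X_M\subset M$ along $\mu\colon X_M\to U$, and is $U$ followed by one move.
\end{proof}

\begin{prop}\label{prop:pole}
We have $\overline S\in\bbot$ iff every initial state of $S$ is in $\bot$.
\end{prop}
\begin{proof}
The states reachable by $\Rightarrow$ from initial states are exactly the $(U,\sigma)$ with $U$ unsuccessful: to reach such a state, restrict $\sigma$ to the terms of a chain building $U$. So it suffices to show that such a state $q=(U,\sigma)$ has an extension as in Definition~\ref{def:bbot} iff it can reach a tick.

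If $q\Rightarrow\xto\tick(U',\sigma')$, then the inclusion $U\subseteq U'$ and $\sigma'$ form such an extension. Conversely, let $f\colon U\to U'$ and $\sigma'$ be one. Since $f$ is injective, we may assume that it is an inclusion. Iterating Lemma~\ref{lem:prefix} and restricting $\sigma'$ gives a sequence of transitions from $q$ to $(U',\sigma')$. At least one of them is a tick, because $U'$ is successful and $U$ is not. We stop at the first.
\end{proof}

\section{From strategies back to processes}\label{sec:readback}

\subsection{Reading back}
We use the channels of plays as CCS channels. We fix a further channel $\kappa$, which occurs in no play, and the \emph{clock} $K=\bar\kappa.K$.

\begin{defi}\label{def:R}
Let $u$ be a node of $F(S)$ of arity $n$, and $\vec c$ a list of $n$ channels other than $\kappa$. The process $R(u,\vec c)$ is defined corecursively as follows, with $a$ fresh.
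\begin{itemize}
\item[(par)] If $u$ has exactly two children, $u\ed{\pi^l}u'$ and $u\ed{\pi^r}u''$, then
\[R(u,\vec c)=R(u',\vec c)\mid R(u'',\vec c).\]
\item[(res)] If $u$ has exactly one child, $u\ed\nu u'$, then
\[R(u,\vec c)=\nu a.R(u',\vec c\,a).\]
\item[(sum)] In all other cases, $R(u,\vec c)$ is the finite sum of
\[
\begin{array}{ll}
\tick.R(u',\vec c)&\text{for each }u\ed\tick u',\\[.3ex]
c_i.R(u',\vec c)&\text{for each }u\ed{\iota_i}u',\\[.3ex]
\overline{c_i}.R(u',\vec c)&\text{for each }u\ed{o_i}u',\\[.3ex]
\kappa.\bigl(R(u',\vec c)\mid R(u'',\vec c)\bigr)&\text{for each pair }u\ed{\pi^l}u',\ u\ed{\pi^r}u'',\\[.3ex]
\kappa.\nu a.R(u',\vec c\,a)&\text{for each }u\ed\nu u'.
\end{array}
\]
\end{itemize}
For a state $q=(U,\sigma)$, let
\[
R(q)=K\mid\prod_{y\text{ final in }U}R\bigl(\sigma(y),\ch(y)\bigr).
\]
The \emph{factors} of $R(q)$ are $K$ and one process for each final player.
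\end{defi}

Every recursive call lies under a constructor, so the definition is productive. The free channels of $R(u,\vec c)$ are among $\vec c$ and $\kappa$.

\begin{lem}\label{lem:retract}
Let $P$ be a process over $n$ and $u$ the root of $F(\tr P)$. Then $R(u,(1,\dots,n))$ is $P$, up to the order of summands.
\end{lem}
\begin{proof}
By coinduction. In a syntax tree, a parallel composition falls under (par), and a restriction under (res), where we may take $a=n+1$. A sum falls under (sum) and has no children labelled $\pi^l$, $\pi^r$ or $\nu$, so its read-back has exactly one summand for each of its own, with the same prefix.
\end{proof}

\subsection{The bisimulation}
Call a final player $y$ of a state $q=(U,\sigma)$ \emph{structural} when $\sigma(y)$ falls under (par) or (res). By~\eqref{eq:rules}, such a player can take part in just one transition, up to the naming of new elements. This transition $q\xto\tau q_1$ involves no other player, and we call it the \emph{unfolding} of $y$. It replaces a factor $A_1\mid A_2$ of $R(q)$ by two factors $A_1$ and $A_2$, or a factor $\nu a.A_1$ by $A_1$, where $a$ is the new channel. Hence, by Lemma~\ref{lem:struct},
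\begin{equation}\label{eq:unfold}
R(q)\simeq R(q_1).
\end{equation}

Call a transition of $q$ \emph{direct} when it is not an unfolding, that is, when it involves no structural player. Call an $\ell$-transition of $R(q)$ \emph{direct} when its participants are sums, that is, $K$ or factors of non-structural players.

\begin{lem}\label{lem:direct}
Every direct transition $q\xto\ell q'$ is matched by a direct transition $R(q)\xto\ell P'$ with $P'\simeq R(q')$, and conversely.
\end{lem}
\begin{proof}
Among the factors that are sums, only $K$ outputs on $\kappa$, and it is unchanged by doing so. The direct transitions of $R(q)$ are therefore the following:
\begin{itemize}
\item a summand $\tick.R(u',\vec c)$ fires;
\item summands $c_i.R(u',\vec c)$ and $\overline{d_j}.R(v',\vec d)$ of two factors synchronise, where $c_i=d_j$;
\item a summand $\kappa.(R(u',\vec c)\mid R(u'',\vec c))$ synchronises with $K$;
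\item a summand $\kappa.\nu a.R(u',\vec c\,a)$ synchronises with $K$.
\end{itemize}
By (sum), these are, in order, the instances of the four rules~\eqref{eq:rules} on non-structural players. The resulting process is $R(q')$, up to rearranging factors and, in the last case, erasing $\nu a$. Lemma~\ref{lem:struct} concludes.
\end{proof}

\begin{prop}\label{prop:bisim}
For every strategy $S$ and every state $q$ of $S$, we have $q\approx R(q)$.
\end{prop}
\begin{proof}
The relation $\{(q,P)\mid P\simeq R(q)\}$ is a weak bisimulation as soon as the following two claims hold.
\begin{enumerate}
\item If $q\xto\ell q'$, then either $R(q)\xto\ell P'\simeq R(q')$ for some $P'$, or $\ell=\tau$ and $R(q)\simeq R(q')$.
\item If $R(q)\xto\ell P'$, then $q\Rightarrow\xto\ell q'$ for some $q'$ with $P'\simeq R(q')$.
\end{enumerate}
Claim (1) follows from Lemma~\ref{lem:direct} for direct transitions, and from~\eqref{eq:unfold} for unfoldings.

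We prove (2), for all $q$ at once, by induction on the weight of the transition. If it is direct, we apply Lemma~\ref{lem:direct}. Otherwise some participant $A$ is the factor of a structural player. Let $q\xto\tau q_1$ be the unfolding of that player, and consider the last rule deriving the transition of $A$.
\begin{itemize}
\item Suppose $A=A_1\mid A_2$. Either the rule has one premise, a transition of $A_1$ or $A_2$ with the same label as that of $A$, or it has two premises, complementary transitions of $A_1$ and $A_2$. In the latter case the label is $\tau$, so $A$ is the only participant.
\item Suppose $A=\nu a.A_1$, where we take $a$ to be the channel created by the unfolding. The rule has one premise, a transition of $A_1$ with the same label as that of $A$.
\end{itemize}
In both cases the premises are transitions of factors of $R(q_1)$. Together with the transition of the other participant, if there is one, they form a transition $R(q_1)\xto\ell P_1$ whose weight is smaller by one. The process $P_1$ differs from $P'$ by a rearrangement of factors and, in the second case, by the erasure of $\nu a$. So $P_1\simeq P'$ by Lemma~\ref{lem:struct}. The induction hypothesis gives $q_1\Rightarrow\xto\ell q'$ with $P_1\simeq R(q')$, and we prefix this sequence with $q\xto\tau q_1$.
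\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $P$ and $Q$ be processes over $n$. Then $Q$ passes every test passed by $P$ iff $\tr Q$ passes every semantic test passed by $\tr P$. In particular,
\[
P\sim_{f,s}Q\qquad\text{iff}\qquad\tr P\sim_f\tr Q.
\]
\end{thm}
\begin{proof}
Let $(k\colon I\to Y,\,T)$ be a semantic test. Name the channels of $Y$ so that those in the image of $k$ are $1,\dots,n$, in order, and let $\vec d$ list the others. For each choice $\sigma$ of a root of $F(T)$ over each player of $Y$, put
\[
O_\sigma=\nu\kappa.\nu\vec d.\Bigl(K\mid\prod_{y\text{ player of }Y}R\bigl(\sigma(y),\ch(y)\bigr)\Bigr).
\]
This is a process over $n$ that does not depend on $P$.

The position $Z=[n]+_IY$ is $Y$ with one more player, whose channel list is $(1,\dots,n)$. The forest of $[\tr P,T]$ consists of $F(T)$ and the syntax tree of $P$, whose root is the only root over that player. So $[\tr P,T]$ has exactly one initial state $q_\sigma$ for each $\sigma$. By Proposition~\ref{prop:bisim} and Lemmas~\ref{lem:retract} and~\ref{lem:struct},
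\begin{equation}\label{eq:chain}
q_\sigma\;\approx\;R(q_\sigma)\;\simeq\;P\mid K\mid\prod_yR\bigl(\sigma(y),\ch(y)\bigr)\;\simeq\;P\mid O_\sigma.
\end{equation}
Proposition~\ref{prop:pole} and Lemma~\ref{lem:inv} now give
\begin{equation}\label{eq:A}
\tr P\text{ passes }(k,T)\qquad\text{iff}\qquad P\text{ passes }O_\sigma\text{ for all }\sigma.
\end{equation}
This includes the case where there is no $\sigma$, in which both sides are true.

Next, let $O$ be a process over $n$, and take the semantic test $(I\subseteq[n],\tr O)$. There is a single $\sigma$. By Lemma~\ref{lem:retract}, the third term of~\eqref{eq:chain} is $P\mid K\mid O$ up to the order of summands, and this is strongly bisimilar to $P\mid O$ by Lemma~\ref{lem:struct}. Hence
\begin{equation}\label{eq:B}
\tr P\text{ passes }(I\subseteq[n],\tr O)\qquad\text{iff}\qquad P\text{ passes }O.
\end{equation}

Both~\eqref{eq:A} and~\eqref{eq:B} hold equally for $Q$. The first gives the `only if' direction of the theorem, and the second gives the `if' direction.
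\end{proof}

\begin{rem}
The theorem is also phrased in~\cite{H14} for a transition system whose vertices carry \emph{definite} strategies, those with exactly one root over each player. Its closed-world transitions are given by the rules~\eqref{eq:rules}, and only definite tests are allowed. Since $\tr O$ is definite, \eqref{eq:A} and~\eqref{eq:B} prove that version too.
\end{rem}

\section{Conclusion and perspectives}

\subsection{Conclusion}
Full abstraction rests on three facts. A state is a morphism of forests (Lemma~\ref{lem:states}), an inclusion of closed-world plays can be carried out move by move (Lemma~\ref{lem:prefix}), and a state behaves like its read-back (Proposition~\ref{prop:bisim}). The proof never restricts a play to a subposition, and never gives strategies input or output transitions. These two constructions account for much of the length of~\cite{H14}. That paper also develops a general theory of playgrounds, and proves a second result, on weak bisimilarity with visible inputs and outputs. We have not reproved either.

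\subsection{Perspectives}
Proposition~\ref{prop:bisim} does not mention fairness, so it applies to any notion of success on states that is invariant under weak bisimilarity. It would be interesting to try the same method on the model of the $\pi$-calculus in~\cite{EHS}. There a synchronisation also transmits a channel, and the lemmas of Section~\ref{sec:forests} would have to be re-examined.

\end{document}
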